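\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\RS}{\mathfrak R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Compressible Euler equations with finite mass]
{The time asymptotic expansion for weak solutions of the compressible Euler equations with finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35B40, 35L65, 76N10.}
\keywords{Compressible Euler equations, weak solutions, vacuum, time asymptotic expansion}

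\begin{document}

\begin{abstract}
We determine the large time behavior of the isentropic Euler equations in $\R^d$, without damping, for arbitrarily large weak solutions with finite mass, finite moment of inertia and nonincreasing energy. If $1<\gamma<1+\frac2d$, every such solution converges strongly to a self-similar expanding flow at an explicit algebraic rate. For $d=2,3$ this range of $\gamma$ is sharp. For $\gamma\le1+\frac1{2d}$ the rate obtained for the velocity is optimal. In one dimension we also justify, for every bounded entropy solution with compact support, a time asymptotic expansion away from vacuum whose order tends to infinity as $\gamma\to1$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is a gas of finite mass governed by the isentropic Euler equations
\begin{align}\label{euler}
\begin{cases}
\rho_t+\dv m=0,\\
m_t+\dv\Big(\dfrac{m\otimes m}{\rho}\Big)+\nabla p(\rho)=0,
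\end{cases}
\qquad t>1,\ x\in\R^d,
\end{align}
with data
\begin{align}\label{data}
(\rho,m)|_{t=1}=(\rho^0,m^0),\qquad M:=\int\rho^0dx\in(0,\infty),\qquad \int|x|^2\rho^0dx<\infty .
\end{align}
The unknowns are the density $\rho\ge0$ and the momentum $m=\rho u$, and $p(\rho)=\kappa\rho^\gamma$ with $\gamma>1$. The initial time $1$ and the value $\kappa=\frac{(\gamma-1)^2}{4\gamma}$ are normalizations. We write
\[
\alpha=d(\gamma-1).
\]

For special data the gas is known to expand smoothly for all time. Serre \cite{Se97} and Grassin \cite{Gra} treated small densities with an expanding velocity. Sideris \cite{Sid} constructed affine flows surrounded by vacuum, and their stability was proved in \cite{HJ,SS}. General data produce shocks. In one dimension global entropy solutions exist \cite{DiP,DCL,LPS}, while for $d\ge2$ weak solutions can oscillate wildly and are not unique \cite{DS,CVY}. For $\alpha\le 2$ the virial identity gives the classical estimate \cite{Che,Se97}
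\begin{align}\label{classical}
\int\rho\Big|u-\frac xt\Big|^2dx+\int\rho^\gamma dx\le Ct^{-\alpha}.
\end{align}
From bounds of this type Carles, Carrapatoso and Hillairet \cite{CCH} deduced that the rescaled density $t^d\rho(t,t\,\cdot)$ has a \emph{weak} limit, and they showed that this limit is not universal. To our knowledge nothing more precise is known for general weak solutions. In particular it has remained open whether the gas really approaches a self-similar flow, or whether oscillations and concentrations can survive.

Our approach comes from the work of Geng, Huang, Jin and Wu \cite{GHJW} on the one-dimensional Euler equations with damping $-(1+t)^{-\lambda}m$. For small smooth perturbations away from vacuum, they corrected the self-similar diffusion wave by a hierarchy of terms whose number depends on $\lambda$. They controlled the remainder by time-weighted estimates for its antiderivative. System \eqref{euler} has no damping, but it acquires one in self-similar variables. Put
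\begin{align}\label{var}
y=\frac xt,\qquad r=\frac2\alpha t^{-\alpha/2},\qquad R=t^d\rho,\qquad n=t^{d+\alpha/2}(y\rho-m),\qquad \nu=\frac{2-\alpha}{\alpha}.
\end{align}
Then \eqref{euler} becomes
\begin{align}\label{damped}
R_r+\dv n=0,\qquad n_r+\dv\Pi(R,n)=\frac\nu r\,n,\qquad \Pi(R,n)=\frac{n\otimes n}{R}+p(R)I .
\end{align}
Since $r$ decreases to $0$, the source is a time-dependent friction exactly when $\gamma<1+\frac2d$. This suggests the expansion
\begin{align}\label{exp}
\begin{cases}
R=R_0(y)+\sum\limits_{i=1}^kr^{2i}R_i(y)+P_k,\\
n=\sum\limits_{i=1}^kr^{2i-1}n_i(y)+Q_k,
\end{cases}
\qquad n_1=\frac{\nabla p(R_0)}{\nu-1},\quad R_1=-\frac{\Delta p(R_0)}{2(\nu-1)} .
\end{align}
The formula for $n_1$ is Darcy's law, and the later terms are given in Section \ref{s2}. In contrast with \cite{GHJW}, the solution is neither small nor smooth and $R_0$ is not known in advance. Even the regularity of $R_0$ needed to write \eqref{exp} has to be proved.

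We allow a Reynolds stress, as in \cite{BFH}. A \emph{dissipative solution} of \eqref{euler}--\eqref{data} is a pair $(\rho,m)$, weakly continuous in $t\ge1$ and of constant mass $M$, together with a measurable family $\RS(t)$ of measures with values in the nonnegative symmetric matrices, such that:
\begin{itemize}
\item \eqref{euler} holds in distributions with $m\otimes m/\rho+\RS$ in place of $m\otimes m/\rho$;
\item the total energy
\[
\EE(t)=\int\frac{|m|^2}{2\rho}dx+\frac12\tr\RS(t)(\R^d)+\PP(\rho),\qquad \PP(\rho):=\int\frac{p(\rho)}{\gamma-1}dx,
\]
agrees a.e. with a bounded nonincreasing function.
\end{itemize}
If $\RS=0$ we speak of an \emph{admissible weak solution}. Let $W$ be the quadratic Wasserstein distance between measures of mass $M$. The main results read as follows.

\begin{theorem}\label{t1}
Let $d\ge1$, $1<\gamma<1+\frac2d$ and $\sigma=\min\{\alpha,\frac{2-\alpha}3\}$. For every dissipative solution there are a constant $C$ and a nonnegative $R_0\in L^1\cap L^\gamma$, of mass $M$ and finite second moment, such that
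\begin{align}
\|R^{\gamma/2}(t)-R_0^{\gamma/2}\|^2+t^\alpha W^2(R(t),R_0)&\le Ct^{-\sigma}&&\text{for all }t\ge1,\label{m1}\\
\int\rho\Big|u-\frac xt\Big|^2dx+\tr\RS(t)(\R^d)&\le Ct^{-\alpha-\sigma}&&\text{for a.e. }t\ge1.\label{m2}
\end{align}
If $\alpha<1$, then $r^{-2}P_1\to0$ and $r^{-1}Q_1\to0$ in distributions, and for some $c>0$ and large $t$,
\begin{align}\label{m3}
W(R(t),R_0)\ge ct^{-\alpha},\qquad \int\rho\Big|u-\frac xt\Big|^2dx\ge ct^{-2\alpha}.
\end{align}
If $\alpha\le\frac12$, then $p(R_0)\in W^{1,1}$ and $\nabla R_0^{\gamma-1/2}\in L^2$.
\end{theorem}

\begin{theorem}\label{t2}
If $\gamma\ge1+\frac2d$, there is a dissipative solution for which $R(t)$ does not converge in $L^1$. For $d=2,3$ it can be taken to be an admissible weak solution.
\end{theorem}

By \eqref{m1}, $R(t)\to R_0$ in measure, and the masses agree. Scheff\'e's lemma therefore gives the following.

\begin{corollary}
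Let $d=2$ or $3$. Every admissible weak solution satisfies
\[
\lim_{t\to\infty}\big\|\rho(t,x)-t^{-d}R_0(x/t)\big\|_{L^1_x}=0
\]
for some $R_0\in L^1$ if and only if $\gamma<1+\frac2d$. For dissipative solutions the same holds in every dimension.
\end{corollary}

For $d=1$, let $\theta=\frac{\gamma-1}2$ and let $\omega$ be the probability density on $(-1,1)$ proportional to $(1-z^2)^{\frac{3-\gamma}{2(\gamma-1)}}$. The weak entropy pairs are \cite{LPT}
\[
(\eta_H,\psi_H)=\rho\int_{-1}^1\big(1,\,u+\theta z\rho^\theta\big)H(u+z\rho^\theta)\,\omega(z)dz .
\]
A \emph{bounded entropy solution} has $\rho,u\in L^\infty$ and satisfies $\partial_t\eta_H+\partial_x\psi_H\le0$ for all convex $H$, in the weak form that includes the initial data. Such solutions exist for all bounded data \cite{LPS}.

\begin{theorem}\label{t3}
Let $d=1$ and $1<\gamma<3$. Every bounded entropy solution with $\rho^0$ of compact support satisfies
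\begin{align}\label{m4}
\rho\le Ct^{-1},\qquad |u-x/t|\le Ct^{-\theta}\qquad\text{a.e. on }\{\rho>0\}.
\end{align}
Suppose moreover that $\gamma\le\frac32$, and let $s$ be a noninteger with
\[
0<s<s(\gamma):=\frac\nu3-\frac12=\frac{9-5\gamma}{6(\gamma-1)} .
\]
Then $R_0$ is continuous on $\R$ and of class $C^s$ on every compact interval $\mathcal I\subset\{R_0>0\}$, and
\begin{align}\label{m5}
\Big\|R-\sum_{0\le2i<s}r^{2i}R_i\Big\|_{L^2(\mathcal I)}+\Big\|n-\sum_{0<2i-1<s}r^{2i-1}n_i\Big\|_{L^2(\mathcal I)}\le C_{\mathcal I}\,r^s .
\end{align}
\end{theorem}

\begin{remark}
For $\alpha\le\frac12$ we have $\sigma=\alpha$. By \eqref{m3}, every solution then attains the rate for $W$ in \eqref{m1} and the rate in \eqref{m2}. If $k_0(\gamma)$ is the largest integer less than $s(\gamma)/2$, then \eqref{m5} justifies \eqref{exp} up to the order $k_0(\gamma)$, whatever shocks the solution contains. Note that $k_0(\gamma)\to\infty$ as $\gamma\to1$.
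\end{remark}

\begin{remark}
We do not claim that $\sigma$ is optimal for $\alpha>\frac12$, nor that $s(\gamma)$ is optimal. For $d\ge2$ the first correction in \eqref{exp} is justified only in distributions, and the later ones are not treated.
\end{remark}

\begin{remark}
The $L^2$ norm of the antiderivative used in \cite{GHJW} is replaced here by $W$. The second time derivative of $W^2$ was used for smooth damped flows by Carrillo, Choi and Tse \cite{CCT}. Pairing a nonnegative stress with the gradient of a monotone map is an idea from \cite{CSW,Se18}. The functional in Lemma \ref{l32} is modelled on those for Nesterov's differential equation \cite{SBC,ACR}, where the threshold $\nu=3$ and the exponent $2\nu/3$ also occur. The projective variables of Section \ref{s2} appear in \cite{Se97}, and invariant regions for entropy solutions with friction appear in \cite{HP}.
\end{remark}

Section \ref{s2} sets up the self-similar variables and the hierarchy. Theorem \ref{t1} is proved in Section \ref{s3} and Theorem \ref{t3} in Section \ref{s4}. The appendices contain a linear estimate and the proof of Theorem \ref{t2}.

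\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R^d)$. Constants $C,c>0$ may depend on the solution but not on time. We regard $R$ as a function of $t$, of $r\in(0,r_0]$ with $r_0=2/\alpha$, or of $\tau=1/t$, as convenient. A dot stands for $r\frac d{dr}$. For a polynomial $q$, $|q|$ is the largest modulus of its coefficients. Velocities are set to zero at vacuum.

\section{The time asymptotic expansion}\label{s2}
We begin with the leading term. Let $\tilde\RS$ be the image of $\RS(t)$ under $x\mapsto x/t$, and put
\[
g=\tau^{\alpha-2},\qquad J=t^d(x\rho-tm)=g^{1/2}n,\qquad S=\frac{J\otimes J}R+t^2\tilde\RS,
\]
\[
K=g^{-1}\tr S(\R^d)=t^\alpha\Big(\int\rho\Big|u-\frac xt\Big|^2dx+\tr\RS(\R^d)\Big),\qquad E=\frac K2+\PP(R).
\]

\begin{lemma}\label{l21}
For every $\gamma>1$ we have, in distributions,
\begin{gather}
R_\tau+\dv J=0,\qquad J_\tau+\dv\big(S+g\,p(R)I\big)=0,\label{proj}\\
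\frac12(gK)_\tau+g\,\PP(R)_\tau=-t^4\frac{d\EE}{dt}.\label{enid}
\end{gather}
If $\alpha<2$, then $E$ is bounded, and $R(r)$ converges in $W$ to some $R_0\in L^\gamma$ as $r\to0$. Moreover $D:=E-\PP(R_0)$ satisfies
\begin{align}\label{basic}
\dot D\ge\nu K,\qquad D(r)\ge\nu\int_0^rK\frac{dr'}{r'},\qquad W(R(r_1),R(r_2))\le\int_{r_1}^{r_2}\sqrt K\,dr .
\end{align}
\end{lemma}

\begin{proof}
To obtain \eqref{proj}, differentiate $\int\rho\,\phi(x/t)dx$ and $\int(x\rho-tm)\cdot\phi(x/t)dx$ for scalar and vector test functions $\phi$. Since the mass and energy are bounded, cutting off $|x|^2$ and $x$ shows that the second moment is locally bounded and that
\[
\frac d{dt}\int\frac{|x|^2}2\rho\,dx=\int x\cdot m\,dx,\qquad \frac d{dt}\int x\cdot m\,dx=2\EE-(2-\alpha)\PP(\rho).
\]
As $\PP(\rho)=t^{-\alpha}\PP(R)$, differentiating
$gE=t^2\EE-t\int x\cdot m\,dx+\frac12\int|x|^2\rho\,dx$
gives \eqref{enid}.

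The right side of \eqref{enid} is nonnegative, which means $\dot E\ge\nu K$. For $\alpha<2$, $E$ is thus nondecreasing in $r$ and bounded. The last inequality in \eqref{basic} is the usual bound for the metric speed of a solution of the continuity equation \cite[Theorem 8.3.1]{AGS}. It shows that $R(r)$ has a limit $R_0$ in $W$. Weak lower semicontinuity gives $\PP(R_0)\le E(0+)$, and the middle inequality follows.
\end{proof}

Next we insert the series \eqref{exp} into \eqref{damped}. Let $\Pi_j$ be the coefficient of $r^{2j}$ in the formal expansion of $\Pi(R,n)$. It depends only on $R_0,\dots,R_j$ and $n_1,\dots,n_j$. Comparing powers of $r$ leads to the hierarchy
\begin{align}\label{hier}
(\nu-2i+1)\,n_i=\dv\Pi_{i-1},\qquad 2i\,R_i=-\dv n_i,\qquad 1\le i<\frac{\nu+1}2 .
\end{align}
Where $R_0>0$, it expresses $n_i$ and $R_i$ as smooth functions of the derivatives of $R_0$ up to the orders $2i-1$ and $2i$, respectively.

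Since $R_0$ is not yet known to be smooth, we apply \eqref{hier} to polynomials. For the rest of this section $d=1$, $s$ is as in Theorem \ref{t3}, and we fix
\[
\ell=\lfloor s\rfloor,\qquad s<s'<\min\Big\{\ell+1,\ \frac\nu3-\frac12\Big\}.
\]
Note that $\ell+1<\nu$. Let $q$ be a polynomial of degree at most $\ell$ with $q(0)>0$. Solve \eqref{hier} near $y=0$ for $2i-1\le\ell$, with $q$ in place of $R_0$. Denote by $(R^q,n^q)$ the Taylor polynomial at $(r,y)=(0,0)$, of total degree $\ell$, of the resulting sums. Its source term is
\[
e^q=n^q_r+\Pi(R^q,n^q)_y-\frac\nu r\,n^q .
\]
We also need the linearized system
\begin{align}\label{lin}
v_r+w_y=0,\qquad w_r+c^2v_y=\frac\nu r\,w .
\end{align}
For a polynomial $\tilde q$ of degree at most $\ell$, it has the polynomial solution $(v^{\tilde q},w^{\tilde q})=(\sum r^{2i}v_i,\sum r^{2i-1}w_i)$, where
\begin{align}\label{linhier}
v_0=\tilde q,\qquad (\nu-2i+1)w_i=c^2v_{i-1}',\qquad 2i\,v_i=-w_i'\qquad(1\le 2i-1\le\ell).
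\end{align}

\begin{lemma}\label{l22}
{\rm(i)} We have $R^q(0,y)=q(y)$ and $R^q_r+n^q_y=0$. Replacing $q$ by $q(\varrho\,\cdot)$ replaces $(R^q,n^q,e^q)$ by $(R^q,n^q,\varrho e^q)(\varrho r,\varrho y)$.

{\rm(ii)} The map $q\mapsto(R^q,n^q)$ is smooth. At a constant $\bar q$ its value is $(\bar q,0)$, and its derivative is $\tilde q\mapsto(v^{\tilde q},w^{\tilde q})$ with $c^2=p'(\bar q)$.

{\rm(iii)} Let $(r,y)$ lie in a bounded set and $q(0)$ in a compact subset of $(0,\infty)$. If $|q-q(0)|$ and $|\hat q-q|$ are small, then
\[
|e^q|\le C|q-q(0)|^2|(r,y)|^\ell,\qquad |e^{\hat q}-e^q|\le C\big(|q-q(0)|+|\hat q-q|\big)|\hat q-q| .
\]
\end{lemma}

\begin{proof}
Before the Taylor truncation, the sums satisfy the first equation of \eqref{damped} exactly and the second up to $O(r^\ell)$. The truncation preserves the first equation. It changes the sums by smooth functions vanishing to order $\ell+1$, and the change in $n$ is divisible by $r$. Hence $e^q$ is smooth in $(q,r,y)$ and is $O(|(r,y)|^\ell)$. The scaling law follows from the invariance of \eqref{damped} under $(r,y)\mapsto(\varrho r,\varrho y)$.

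Linearizing \eqref{hier} at a constant gives \eqref{linhier}. The solution of \eqref{linhier} has total degree at most $\ell$ and solves \eqref{lin} exactly. This proves (ii), and it shows that $e^q$ and its derivative in $q$ vanish at constants. Taylor's formula then gives (iii).
\end{proof}

The last lemma says that every $L^2$ solution of \eqref{lin} has an expansion at $r=0$.

\begin{lemma}\label{l23}
Let $\Lambda\ge4$ and let $c$ range over a compact subset of $(0,\Lambda/4]$. Suppose that $(v,w)$ solves \eqref{lin} in $\Omega=(0,1)\times(-\Lambda,\Lambda)$ with $\|(v,w)\|_{L^\infty_rL^2_y}\le1$. Then there is a polynomial $\tilde q$ of degree at most $\ell$ with $|\tilde q|\le C_1$ and
\[
\int_{|y|<\min\{3\Lambda\varrho,\Lambda/2\}}\big|(v,w)-(v^{\tilde q},w^{\tilde q})\big|^2(r,y)\,dy\le C_1\varrho^{2s'+1},\qquad 0<r\le\varrho\le\frac12 .
\]
The constant $C_1$ does not depend on $(v,w)$ or $c$.
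\end{lemma}

We postpone the proof to Appendix \ref{aA}.

\section{The estimates of the leading remainder}\label{s3}
In this section $d\ge1$ and $\alpha<2$. The first lemma takes the place of the estimate that is obtained in \cite{GHJW} by multiplying the equation by the antiderivative of the remainder.

\begin{lemma}\label{l31}
Let $\mu\ge0$ belong to $L^\gamma$ and have mass $M$ and finite second moment. Then $f=\frac12W^2(R,\mu)$ satisfies, in distributions on $(0,r_0)$,
\begin{align}\label{virial}
f_{rr}-\frac\nu rf_r\le K+\PP(\mu)-\PP(R).
\end{align}
\end{lemma}

\begin{proof}
In the variable $\tau$ the claim is $f_{\tau\tau}\le g\,(K+\PP(\mu)-\PP(R))$. By truncating and renormalizing $\mu$, we may assume that $Z=\operatorname{supp}\mu$ is compact.

\emph{Step 1: regularization.} By \eqref{proj}, the rows of
\[
A=\begin{pmatrix}R&J^T\\ J&S+g\,p(R)I\end{pmatrix}\ge\diag\big(0,g\,p(R)I\big)
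\]
are divergence free in $(\tau,y)$. Mollify $A$ in $(\tau,y)$ with a nonnegative kernel supported in the ball of radius $\varepsilon$. Call the result $A_\varepsilon$ and its diagonal blocks $R_\varepsilon,\Sigma_\varepsilon$. Since $g$ is decreasing, Jensen's inequality gives
\[
A_\varepsilon\ge\diag(0,\varpi I),\qquad \varpi:=g(\tau+\varepsilon)\,p(R_\varepsilon).
\]
By Kantorovich duality \cite[Chapters 1 and 2]{Vil},
\begin{gather*}
f_\varepsilon:=\tfrac12W^2(R_\varepsilon,\mu)=\int\frac{|y|^2}2R_\varepsilon\,dy+\int\frac{|z|^2}2\mu\,dz-\Theta(\tau),\\
\Theta(\tau)=\inf_{\varphi\in C(Z)}\Big\{\int\varphi^*R_\varepsilon(\tau)\,dy+\int\varphi\,\mu\,dz\Big\},\qquad \varphi^*(y)=\max_{z\in Z}\,(y\cdot z-\varphi(z)).
\end{gather*}
The first integral in $f_\varepsilon$ has second derivative $\int\tr\Sigma_\varepsilon\,dy$. The function $\Theta$ is continuous, and we need a lower bound for $\Theta''$.

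\emph{Step 2: a test function that is convex in space and time.} Fix $\tau_0$. Let $\zeta\in C_c^\infty(\R^d)$ satisfy $0\le\zeta<\varpi(\tau_0,\cdot)$ on its support. For small $h>0$ we then have $\zeta\le\varpi(\tau,\cdot)$ whenever $|\tau-\tau_0|\le h$. Choose $\varphi_{\pm1}$ attaining $\Theta(\tau_0\pm h)$ up to an error $h^3$, and put
\[
\varphi_a=\frac{1+a}2\varphi_1+\frac{1-a}2\varphi_{-1},\qquad \Psi(\tau_0+ah,y)=\varphi_a^*(y).
\]
As a maximum of affine functions of $(\tau,y)$ with bounded slopes, $\Psi$ is jointly convex and Lipschitz. For any mollification $\tilde\Psi$ of $\Psi$, two integrations by parts give
\[
\frac{d^2}{d\tau^2}\int\tilde\Psi R_\varepsilon\,dy=\int A_\varepsilon:\nabla^2_{\tau,y}\tilde\Psi\,dy\ge\int\zeta\,\Delta_y\tilde\Psi\,dy=\int\tilde\Psi\,\Delta\zeta\,dy .
\]
The inequality between the outer terms passes to $\Psi$. Now $\int\varphi_a^*R_\varepsilon(\tau_0+ah)\,dy+\int\varphi_a\mu\,dz$ is at least $\Theta(\tau_0)$ for $a=0$ and at most $\Theta(\tau_0\pm h)+h^3$ for $a=\pm1$. Its second term is affine in $a$. Therefore
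\begin{align}\label{sd}
\frac{\Theta(\tau_0+h)+\Theta(\tau_0-h)-2\Theta(\tau_0)}{h^2}\ge\int_{-1}^1(1-|a|)\int\varphi_a^*\,\Delta\zeta\,dy\,da-2h .
\end{align}

\emph{Step 3: the limit $h\to0$.} Let $T$ be the optimal map from $R_\varepsilon(\tau_0)$ to $\mu$, and let
\[
\Gamma_a(y)=\varphi_a^*(y)+\varphi_a(T(y))-y\cdot T(y)\ge0 .
\]
All functions $\varphi^*$ have a common Lipschitz constant, so
\[
\int\Gamma_{\pm1}R_\varepsilon(\tau_0)\le\Theta(\tau_0\pm h)-\Theta(\tau_0)+h^3+\int\varphi_{\pm1}^*\big(R_\varepsilon(\tau_0)-R_\varepsilon(\tau_0\pm h)\big)\longrightarrow0 .
\]
Since $\Gamma_a$ is convex in $a$, we get $\int\Gamma_aR_\varepsilon(\tau_0)\to0$ uniformly for $|a|\le1$.

Take any $h_j\to0$ and $a_j\in[-1,1]$. Along a subsequence, $\varphi_{a_j}^*-\varphi_{a_j}^*(0)$ converges locally uniformly to a convex function $\Psi_0$, and $\Gamma_{a_j}\to0$ a.e. on $\{R_\varepsilon(\tau_0)>0\}$. Passing to the limit in
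\[
\varphi_a^*(y')\ge\varphi_a^*(y)+T(y)\cdot(y'-y)-\Gamma_a(y)
\]
shows that $\nabla\Psi_0=T$ a.e. on that open set, which contains the support of $\zeta$. So the right side of \eqref{sd} tends to $-\int T\cdot\nabla\zeta\,dy$. This is at least $\int\zeta\tr\nabla T\,dy$, where $\nabla T\ge0$ is the Alexandrov Hessian of $\Psi_0$.

By McCann's theorem \cite{McC}, $R_\varepsilon=\mu(T)\,\mathfrak d$ a.e. on $\{R_\varepsilon>0\}$, with $\mathfrak d=\det\nabla T$. Hence $\PP(\mu)=\frac1{\gamma-1}\int p(R_\varepsilon)\mathfrak d^{1-\gamma}dy$. Moreover
\[
\tr\nabla T\ge d\,\mathfrak d^{1/d}\ge d+\ln\mathfrak d\ge d+\frac{1-\mathfrak d^{1-\gamma}}{\gamma-1}.
\]
Let $\zeta$ increase to $\varpi(\tau_0,\cdot)$. We find that the lower limit of the left side of \eqref{sd} is at least $\Xi(\tau_0)$, where
\[
\Xi=g(\tau+\varepsilon)\Big(d\int p(R_\varepsilon)dy+\PP(R_\varepsilon)-\PP(\mu)\Big)
\]
is continuous. A continuous function whose lower second symmetric derivative is everywhere nonnegative is convex. Hence $\Theta''\ge\Xi$, and $f_\varepsilon''\le\int\tr\Sigma_\varepsilon\,dy-\Xi$ in distributions.

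As $\varepsilon\to0$, we have $f_\varepsilon\to f$, $\PP(R_\varepsilon)\to\PP(R)$ and $\int\tr\Sigma_\varepsilon\to gK+dg\int p(R)$ in $L^1_{loc}(0,1)$. This proves the claim.
\end{proof}

Combining \eqref{virial} with the energy inequality gives the time-weighted estimate. Put
\[
\beta=\min\Big\{2,\frac{2\nu}3\Big\},
\]
so that $r^\beta$ is a constant multiple of $t^{-\sigma}$.

\begin{lemma}\label{l32}
We have $D(r)+r^{-2}W^2(R(r),R_0)\le Cr^\beta$.
\end{lemma}

\begin{proof}
It is enough to consider $r\le r_0/4$. Take $\mu=R_0$ in Lemma \ref{l31}, and let $F=f/r^2$ and $G=f_r/r$. Since $\PP(R)-\PP(R_0)=D-K/2$, \eqref{basic} and \eqref{virial} give
\[
\dot F=G-2F,\qquad \dot G\le(\nu-1)G+\tfrac32K-D,\qquad \dot D\ge\nu K,\qquad G^2\le2FK .
\]
By \eqref{basic} and the Cauchy--Schwarz inequality, $W^2(R(r),R_0)\le\frac{r^2}2\int_0^rK\frac{dr'}{r'}$. Thus
\begin{align}\label{hardy}
D\ge4\nu F .
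\end{align}
Consider
\[
L=D-\beta G-bF,\qquad b=\begin{cases}\beta(3-\nu)/3,&\nu\le3,\\ 2(\nu-3),&\nu\ge3.\end{cases}
\]
In distributions,
\[
\dot L-\beta L\ge\big(\nu-\tfrac32\beta\big)K+\big(\beta^2-\beta(\nu-1)-b\big)G+(2+\beta)bF .
\]
For $\nu\le3$ the right side is $(2+\beta)bF\ge0$. For $\nu\ge3$ it is
\[
(\nu-3)(K-4G+8F)\ge(\nu-3)\big(\sqrt K-2\sqrt{2F}\big)^2\ge0 .
\]
So $r^{-\beta}L$ is nondecreasing, and for a.e. $r\le r_0/2$,
\begin{align}\label{Dbound}
D\le\beta\dot F+(2\beta+b)F+Cr^\beta .
\end{align}
With \eqref{hardy} this yields $\dot F\ge\beta_1F-Cr^\beta$, where $\beta_1=(4\nu-2\beta-b)/\beta$. We have $\beta_1=3+\nu/3$ for $\nu\le3$ and $\beta_1=\nu+1$ for $\nu\ge3$, so $\beta_1>\beta$. Integrating the derivative of $r^{-\beta_1}F$ from $r$ to $r_0/2$ gives $F\le Cr^\beta$.

Finally, integrate \eqref{Dbound} over $(r,2r)$ with respect to $dr'/r'$. Since $D$ is nondecreasing, $D(r)\le Cr^\beta$.
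\end{proof}

The quantity $D$ does not control a norm of the remainder, because $\PP(R)-\PP(R_0)$ has no sign. The next lemma supplies the missing lower bound.

\begin{lemma}\label{l33}
For all $\mu$ as in Lemma \ref{l31} and all $r\le r_0/4$,
\begin{align}\label{amin}
\PP(R_0)\le\PP(\mu)+C\big(r^\beta+r^{-2}W^2(\mu,R_0)\big),
\end{align}
with $C$ independent of $\mu$ and $r$.
\end{lemma}

\begin{proof}
Since $D\ge0$, the right side of \eqref{virial} is at most $\frac32K+\PP(\mu)-\PP(R_0)$. Test \eqref{virial} with $r^{-1}\chi(\cdot/r)$, where $0\le\chi\in C_c^\infty(1,2)$ has integral one. The term with $K$ is at most $CD(2r)$ by \eqref{basic}. After integration by parts, the modulus of the left side is at most $Cr^{-2}\sup_{(r,2r)}f$. The triangle inequality and Lemma \ref{l32} now give \eqref{amin}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
By Lemma \ref{l21} we only need to consider $r\le r_0/4$. The bound for $W$ is in Lemma \ref{l32}. Taking $\mu=R(r)$ in \eqref{amin} gives $K/2=D+\PP(R_0)-\PP(R)\le Cr^\beta$, which is \eqref{m2}.

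Lemma \ref{l32} gives $\PP(R(r))\le\PP(R_0)+Cr^\beta$ for a.e. $r$, and hence for all $r$ by lower semicontinuity. Take $\mu=\frac12(R(r)+R_0)$, for which $W(\mu,R_0)\le W(R(r),R_0)$. Then \eqref{amin} implies
\[
\tfrac12\PP(R)+\tfrac12\PP(R_0)-\PP\big(\tfrac{R+R_0}2\big)\le Cr^\beta .
\]
By homogeneity and strict convexity, $\frac{a^\gamma+b^\gamma}2-(\frac{a+b}2)^\gamma\ge c\,(a^{\gamma/2}-b^{\gamma/2})^2$ for $a,b\ge0$. This proves \eqref{m1}.

Let $\alpha<1$, that is, $\nu>1$. By \eqref{m1} and \eqref{m2}, the stress $\Sigma=g^{-1}S+p(R)I$ tends to $p(R_0)I$ in total variation, outside a null set of times. The momentum equation gives
\[
n(r)=\Big(\frac r{r_0}\Big)^\nu n(r_0)+\int_r^{r_0}\Big(\frac r{r'}\Big)^\nu\dv\Sigma(r')\,dr' .
\]
Hence $n/r\to n_1$ in distributions, and then $(R-R_0)/r^2\to R_1$ by the continuity equation. A nonzero integrable function is not harmonic, so $R_1\ne0$ and $n_1\ne0$. For test functions $\phi$,
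\[
\Big|\int\phi\,(R-R_0)dy\Big|\le C_\phi W(R,R_0),\qquad \Big|\int\phi\cdot n\,dy\Big|^2\le C_\phi\int\frac{|n|^2}Rdy ,
\]
and \eqref{m3} follows.

Let $\alpha\le\frac12$, so that $\beta=2$. Take a vector field $\phi\in C_c^\infty$ with $\int R_0|\phi|^2\le1$, and let $\mu$ be the image of $R_0$ under $y\mapsto y+\varepsilon\phi(y)$. Then $W(\mu,R_0)\le\varepsilon$ and
\[
\PP(\mu)=\PP(R_0)-\varepsilon\int p(R_0)\dv\phi\,dy+O(\varepsilon^2).
\]
Using \eqref{amin} with $r^2=\varepsilon\to0$ gives $\int p(R_0)\dv\phi\,dy\le C$, with $C$ independent of $\phi$. So $\nabla p(R_0)=R_0\xi$ for some $\xi\in L^2(R_0dy)$, and $p(R_0)\in W^{1,1}$. By the chain rule, $|\nabla(p(R_0)+\varepsilon)^{1-\frac1{2\gamma}}|\le C\sqrt{R_0}\,|\xi|$. Letting $\varepsilon\to0$ shows that $\nabla R_0^{\gamma-1/2}\in L^2$.
\end{proof}

\section{The estimates of the higher order remainders}\label{s4}
Here $d=1$ and $(\rho,m)$ is as in Theorem \ref{t3}. Since $u$ is bounded, $\rho(t)$ has compact support. The choice $H(\xi)=\xi^2/2$ then shows that $(\rho,m)$ is an admissible weak solution, so Theorem \ref{t1} applies. We write $V=n/R=t^\theta(x/t-u)$.

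\begin{lemma}\label{l41}
There is $B\ge1$ such that
\begin{gather}
0\le R\le B,\qquad |V|\le B,\label{bdd}\\
\Big(\frac{RV^2}2+\frac{p(R)}{\gamma-1}\Big)_r+\Big(\frac{RV^3}2+\frac{\gamma p(R)V}{\gamma-1}\Big)_y\ge\frac\nu rRV^2 .\label{loc}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi(t,x,\xi)$ be smooth, convex in $\xi$ and compactly supported in $(t,x)$. On a bounded range of $\xi$, it is the sum of an affine function of $\xi$ and $\int\Phi_{\xi\xi}(t,x,\xi')(\xi-\xi')_+d\xi'$. Superposing the entropy inequalities therefore gives
\[
\iiint\rho\,(\mathcal D\Phi)(t,x,u+z\rho^\theta)\,\omega\,dz\,dx\,dt+\iint\rho\,\Phi(t,x,u+z\rho^\theta)\,\omega\,dz\,dx\Big|_{t=1}\ge0,
\]
where $\mathcal D=\partial_t+(u+\theta z\rho^\theta)\partial_x$ acts at fixed $\xi$. Take $\Phi=\phi(r,y)H(\zeta)$ with $\phi\ge0$, $H$ convex and $\zeta=t^\theta(x/t-\xi)$. At $\xi=u+z\rho^\theta$ we have
\[
\zeta=V-zR^\theta,\qquad \mathcal D\zeta=-t^{-1-\theta}\frac\nu rV,\qquad \mathcal D\phi=-t^{-1-\theta}\big(\phi_r+(V-\theta zR^\theta)\phi_y\big).
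\]
Since $\omega$ is even, we obtain, with the data at $r=r_0$ included,
\[
\partial_r\eta_H(R,V)+\partial_y\psi_H(R,V)\ge\frac\nu rRV\int_{-1}^1H'(V+zR^\theta)\,\omega\,dz .
\]
For $H=\zeta^2/2$ this is \eqref{loc}.

If $H$ is even, the last integral is odd and nondecreasing in $V$, so the right side is nonnegative. Choose $H\ge0$ even, convex and vanishing exactly on $[-B',B']$, where $B'$ bounds $|V|+R^\theta$ at $t=1$. Then $\int\eta_H\,dy=0$ for a.e. $r$. Thus $|V|+R^\theta\le B'$, which gives \eqref{bdd}.
\end{proof}

Fix $c_0>0$. We compare a solution $(R,n)$ of \eqref{damped}, \eqref{bdd} and \eqref{loc} with a smooth pair $(\bar R,\bar n)$, $\bar n=\bar R\bar V$, satisfying
\[
\frac{c_0}2\le\bar R\le B+2,\quad|\bar V|\le1,\quad \bar R_r+\bar n_y=0,\quad \bar n_r+\bar\Pi_y=\frac\nu r\bar n+e,
\]
where $\bar\Pi=\Pi(\bar R,\bar n)$. Let $p(R|\bar R)=p(R)-p(\bar R)-p'(\bar R)(R-\bar R)$ and
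\[
\KK=R(V-\bar V)^2,\qquad \HH=\frac\KK2+\frac{p(R|\bar R)}{\gamma-1},\qquad \mathcal F=V\HH+(V-\bar V)\big(p(R)-p(\bar R)\big).
\]

\begin{lemma}\label{l42}
There are constants $C$ and $\Lambda\ge4\max\{1,p'(B+2)^{1/2}\}$, depending only on $B$, $c_0$ and $\gamma$, such that
\begin{gather}
C^{-1}\HH\le|R-\bar R|^2+|n-\bar n|^2\le C\HH,\qquad |\Pi-\bar\Pi|^2\le C\HH,\qquad |\mathcal F|\le\frac\Lambda4\HH,\label{r1}\\
\big|\Pi-\bar\Pi-\nabla\Pi(\bar R,\bar n)\cdot(R-\bar R,n-\bar n)\big|\le C\HH,\label{r2}\\
\HH_r+\mathcal F_y\ge\frac\nu r\KK-C|\bar V_y|\HH-C|e|\sqrt\HH,\label{r3}\\
\bar R\Big(\HH-\frac32\KK\Big)\le(R-\bar R)(\Pi-\bar\Pi)-(n-\bar n)^2 .\label{r4}
\end{gather}
\end{lemma}

\begin{proof}
If $R\ge\bar R/2$, \eqref{r1} follows from Taylor's formula. Otherwise $\HH$ and $|R-\bar R|$ are bounded below, and all terms are bounded above. The expression inside the modulus in \eqref{r2} equals $\KK+p(R|\bar R)$. The relative entropy computation \cite{Daf}, applied to \eqref{damped} and \eqref{loc}, gives
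\[
\HH_r+\mathcal F_y\ge\frac\nu r\KK-\bar V_y\big(\KK+p(R|\bar R)\big)-\frac{R(V-\bar V)}{\bar R}\,e,
\]
which implies \eqref{r3}. Finally, the right side of \eqref{r4} equals $(R-\bar R)(p(R)-p(\bar R))-\bar R\KK$, and the monotonicity of $p$ gives
\[
\bar R\,\frac{p(R|\bar R)}{\gamma-1}=R\bar R\int_{\bar R}^R\frac{p(z)-p(\bar R)}{z^2}dz\le(R-\bar R)\big(p(R)-p(\bar R)\big).\qedhere
\]
\end{proof}

We measure the remainder at scale $\varrho$ by
\[
N(\varrho,q)=\frac1\varrho\esssup_{0<r<\varrho}\int_{|y|<\Lambda\varrho}\big|(R,n)-(R^q,n^q)\big|^2dy .
\]
It improves at a smaller scale once $q$ is corrected.

\begin{lemma}\label{l43}
There are $\lambda\in(0,\frac18)$ and $\varepsilon>0$ with the following property. Let $(R,n)$ satisfy \eqref{damped}, \eqref{bdd} and \eqref{loc} in $\Omega=(0,1)\times(-\Lambda,\Lambda)$. Let $0<\delta\le\varepsilon$, and let $q$ be a polynomial of degree at most $\ell$ with
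\[
c_0\le q(0)\le B+1,\qquad |q-q(0)|\le\varepsilon,\qquad \sup_\Omega|e^q|\le\varepsilon\delta,\qquad N(1,q)\le\delta^2 .
\]
Then $N(\lambda,\hat q)\le\lambda^{2s}\delta^2$ for some $\hat q$ of degree at most $\ell$ with $|\hat q-q|\le C_1\delta$.
\end{lemma}

\begin{proof}
The number $\lambda$ is chosen at the end, and the constants $C$ do not depend on it. Suppose that the claim fails for a sequence of solutions, polynomials $q_j$ and numbers $\delta_j\le\varepsilon_j\to0$. We pass to subsequences freely. Thus $q_j$ tends to a constant $\bar q$, and we set $c^2=p'(\bar q)$.

\emph{Step 1: choice of $\hat q_j$.} The functions $\delta_j^{-1}((R,n)-(R^{q_j},n^{q_j}))$ converge weakly-$*$ in $L^\infty_rL^2_y$ to some $(v,w)$ of norm at most $1$. By \eqref{r2} and $e^{q_j}=o(\delta_j)$, this limit solves \eqref{lin}. Take $\tilde q$ from Lemma \ref{l23} and put $\hat q_j=q_j+\delta_j\tilde q$. From now on $(\bar R,\bar n)=(R^{\hat q_j},n^{\hat q_j})$.

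By Lemma \ref{l22}, we have $\bar R\to\bar q$, $\bar V\to0$, $\bar V_y\to0$ and $e=o(\delta_j)$ uniformly in $\Omega$. By Lemma \ref{l22}(ii), \eqref{r1} and \eqref{r2},
\[
(v_j,w_j,\pi_j):=\delta_j^{-1}(R-\bar R,\,n-\bar n,\,\Pi-\bar\Pi)\rightharpoonup(\hat v,\hat w,c^2\hat v)
\]
weakly-$*$ in $L^\infty_rL^2_y$, where $(\hat v,\hat w)=(v-v^{\tilde q},w-w^{\tilde q})$.

\emph{Step 2: the friction controls the whole energy.} We have $\partial_rv_j+\partial_yw_j=0$, and $\partial_rw_j+\partial_y\pi_j$ is bounded in $L^2_{loc}(\Omega)$. The div--curl lemma \cite{Mur} gives $v_j\pi_j-w_j^2\to c^2\hat v^2-\hat w^2$ in distributions. By \eqref{r4}, for $0\le\phi\in C_c^\infty(\Omega)$,
\begin{align}\label{equi}
\limsup_{j\to\infty}\ \delta_j^{-2}\iint\phi\Big(\HH-\frac32\KK\Big)dy\,dr\le C\iint\phi\,\hat v^2\,dy\,dr .
\end{align}

\emph{Step 3: the energy estimate in a cone.} Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\Lambda\lambda]$ and to $0$ on $[2\Lambda\lambda,\infty)$. For $0<r<\frac12$ put
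\[
\psi=\chi\Big(|y|-\frac\Lambda4r\Big),\qquad X_j(r)=\delta_j^{-2}\int\psi\,\HH\,dy\le C .
\]
Since $\psi_r=\frac\Lambda4|\psi_y|$, \eqref{r1} and \eqref{r3} give
\begin{align}\label{cone}
X_j'\ge\frac\nu r\,\delta_j^{-2}\int\psi\,\KK\,dy-o(1),
\end{align}
with $o(1)$ uniform in $r$. By Helly's theorem, $X_j$ converges a.e. to a nondecreasing function $X\le C$.

For $\lambda<r<\frac12$, the support of $\psi$ lies in $|y|<\min\{3\Lambda r,\Lambda/2\}$. So \eqref{equi}, \eqref{cone} and Lemma \ref{l23} yield
\[
\dot X\ge\frac{2\nu}3X-Cr^{2s'+1}\qquad\text{on }(\lambda,\tfrac12).
\]
As $2s'+1<2\nu/3$, integration gives $X\le Cr^{2s'+1}$ on that interval. By \eqref{cone}, $X_j$ is nondecreasing up to $o(1)$. Hence
\[
\limsup_{j\to\infty}\ \delta_j^{-2}N(\lambda,\hat q_j)\le C\lambda^{-1}X(2\lambda)\le C\lambda^{2s'} .
\]
If $\lambda$ is so small that $C\lambda^{2s'}<\lambda^{2s}$, this is a contradiction.
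\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Estimate \eqref{m4} is \eqref{bdd}. Let $\gamma\le\frac32$. Then $\beta=2$, and $R_0$ is continuous because $p(R_0)\in W^{1,1}(\R)$. By Theorem \ref{t1} and \eqref{bdd},
\begin{align}\label{start}
\|R(r)-R_0\|^2+\|n(r)\|^2\le Cr^2 .
\end{align}
Enlarge $\mathcal I$ slightly within $\{R_0>0\}$ and set $c_0=\frac12\min_{\mathcal I}R_0$. Move a point $y_0\in\mathcal I$ to the origin and let $q_0$ be the constant $R_0(y_0)$. By \eqref{start} and the continuity of $R_0$, $N(\varrho,q_0)\to0$ as $\varrho\to0$, uniformly in $y_0$. After a rescaling that does not depend on $y_0$, we may assume $N(1,q_0)\le\delta_0^2$ with $\delta_0$ as small as we wish.

Let $\delta_j=\lambda^{js}\delta_0$. We construct polynomials $q_j$ such that
\begin{align}\label{iter}
N(\lambda^j,q_j)\le\delta_j^2,\qquad |(q_{j+1}-q_j)(\lambda^j\,\cdot)|\le C_1\delta_j .
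\end{align}
Suppose $q_0,\dots,q_j$ are given. Since $s>\ell$, summing the increments gives $|q_j-q_0|\le C\delta_0$. By Lemma \ref{l22}, the source term of $q_j(\lambda^j\cdot)$ is bounded in $\Omega$ by
\[
C\delta_0^2\lambda^{j(\ell+1)}\le C\delta_0\,\delta_j .
\]
This is where the higher terms of the expansion are needed: they make the source smaller than the remainder. For small $\delta_0$, Lemma \ref{l43} applies to $(R,n)(\lambda^jr,\lambda^jy)$ and produces $q_{j+1}$.

By \eqref{iter}, $q_j$ converges to a polynomial $q=q_{y_0}$, and $|(q_j-q)(\lambda^j\cdot)|\le C\delta_j$. In the original variables we obtain, uniformly in $y_0\in\mathcal I$ and for small $\varrho$,
\begin{align}\label{camp}
\int_{|y-y_0|<\varrho}\big|(R,n)(r,y)-(R^q,n^q)(r,y-y_0)\big|^2dy\le C\varrho^{2s+1},\qquad 0<r<\varrho .
\end{align}
By weak continuity this holds for every such $r$. Letting $r\to0$ gives
\[
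\int_{|y-y_0|<\varrho}|R_0(y)-q_{y_0}(y-y_0)|^2dy\le C\varrho^{2s+1}.
\]
By Campanato's theorem \cite{Cam}, this estimate implies $R_0\in C^s(\mathcal I)$, and $q_{y_0}$ is the Taylor polynomial of $R_0$ at $y_0$.

Consequently \eqref{hier} defines $R_i\in C^{s-2i}$ for $2i<s$ and $n_i\in C^{s-2i+1}$ for $2i-1<s$. Their Taylor polynomials at $y_0$ are the coefficients of $r^{2i}$ in $R^q$ and of $r^{2i-1}$ in $n^q$. For $|y-y_0|<2r$, the sums in \eqref{m5} therefore differ from $(R^q,n^q)(r,y-y_0)$ by $O(r^s)$. Cover $\mathcal I$ by $O(1/r)$ such intervals and use \eqref{camp} with $\varrho=2r$ on each. This proves \eqref{m5} for small $r$, and for the remaining $r$ it follows from \eqref{bdd}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l23}}\label{aA}
System \eqref{lin} has propagation speed $c\le\Lambda/4$. For $r\le\frac12$ and $|y|<\Lambda/2$, we may therefore replace $(v,w)$ by the solution on the whole line whose data at $r=\frac12$ are extended by zero. Let $Z(r,\xi)$ be the Fourier transform of $(cv,w)$ in $y$, and let $h(\xi)=|Z(\frac12,\xi)|$. Then $\|h\|\le C$ and
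\[
Z_1'=-ic\xi Z_2,\qquad Z_2'=-ic\xi Z_1+\frac\nu rZ_2,\qquad (|Z|^2)'=\frac{2\nu}r|Z_2|^2\ge0 .
\]
The function $Y=|Z|^2+\frac{\nu}{c\xi r}\operatorname{Im}(Z_1\overline{Z_2})$ satisfies
\[
Y'=\frac\nu r|Z|^2+O\Big(\frac{|Z|^2}{|\xi|r^2}\Big).
\]
For $r|\xi|$ large, $Y$ is comparable to $|Z|^2$ and $(\ln Y)'=\nu/r+O(|\xi|^{-1}r^{-2})$. Using the monotonicity of $|Z|$ for the remaining $r$, we get
\begin{align}\label{Z}
|Z(r,\xi)|\le C\big(r+\langle\xi\rangle^{-1}\big)^{\nu/2}h(\xi),\qquad \langle\xi\rangle=(1+\xi^2)^{1/2}.
\end{align}

Put $r_\xi=\frac12\langle\xi\rangle^{-1}$ and $h_1=\langle\xi\rangle^{-\nu/2}h$. The limit $Z_1(0,\xi)$ exists and is $O(h_1)$. Let $Z^\sharp$ be the polynomial of degree $\ell$ in $r$ obtained from the recursion \eqref{linhier} for $(cv,w)$, with $\partial_y$ replaced by $i\xi$ and $Z_1^\sharp(0)=Z_1(0,\xi)$. For $r\le r_\xi$, the difference $\tilde Z=Z-Z^\sharp$ satisfies $\tilde Z_1(0)=0$ and
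\[
|\tilde Z_1'|+r^\nu\big|(r^{-\nu}\tilde Z_2)'\big|\le C|\xi||\tilde Z|+Ch_1|\xi|^{\ell+1}r^\ell .
\]
The bound $|\tilde Z|\le Ch_1(r/r_\xi)^j$ holds for $j=0$. Suppose it holds for some $j\le\ell$. Integrate the first derivative from $0$ and the second from $r_\xi$. Since $j+1<\nu$, this gives the bound for $j+1$. It therefore holds for $j=\ell+1$.

Let $q_\xi(y)=c^{-1}Z_1(0,\xi)\sum_{j\le\ell}(i\xi y)^j/j!$. For $r\le\varrho$ and $|y|\le3\Lambda\varrho$, expanding $e^{i\xi y}$ gives
\begin{align*}
\big|e^{i\xi y}Z-(cv^{q_\xi},w^{q_\xi})\big|&\le Ch_1(\varrho\langle\xi\rangle)^{\ell+1}&&\text{if }\varrho\le r_\xi,\\
\big|(cv^{q_\xi},w^{q_\xi})\big|&\le Ch_1(\varrho\langle\xi\rangle)^{\ell}&&\text{if }\varrho>r_\xi .
\end{align*}
Both right sides are at most $Ch_1(\varrho\langle\xi\rangle)^{s'}$. Since $s'<(\nu-1)/2$, we have $\int h_1\langle\xi\rangle^{s'}d\xi\le C$. So the real polynomial $\tilde q=\frac1{2\pi}\int q_\xi\,d\xi$ satisfies $|\tilde q|\le C$, and the two errors above contribute $O(\varrho^{s'})$ pointwise.

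What is left is the part of $(v,w)$ with $r_\xi<\varrho$. By \eqref{Z} and Plancherel's theorem, the square of its $L^2$ norm is at most $C\varrho^\nu\le C\varrho^{2s'+1}$. This proves the lemma.\qed

\section{Proof of Theorem \ref{t2}}\label{aB}
Let $\alpha\ge2$. We construct a smooth solution of \eqref{proj} for $0<\tau\le1$. The tensor
\[
\begin{pmatrix}\bar R&\bar J^T\\ \bar J&\bar\Sigma\end{pmatrix}=\int_{\R^d}\begin{pmatrix}1&\xi^T\\ \xi&\xi\otimes\xi\end{pmatrix}e^{-|y-\tau\xi|^2-|\xi|^2}d\xi
\]
is divergence free. Moreover $\int\tr\bar\Sigma\,dy$ is constant, and
\[
\bar\Sigma-\frac{\bar J\otimes\bar J}{\bar R}=\frac{\bar R}{2(1+\tau^2)}I\ge\frac{\bar R}4I .
\]
Take $0\le\chi\in C_c^\infty(\R^d)$ with $\int\chi=1$, and $\chi_0\in C_c^\infty(1,2)$ with $\chi_0(\frac32)=1$. Define
\[
\phi=\tau^\alpha\chi(y)+\sum_{j\ge1}8^{-j}\chi_0(2^j\tau)\,\partial_{y_1}\big(\chi(y)\sin(2^jy_1)\big).
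\]
Its second derivatives in $(\tau,y)$ are bounded, and its third derivatives are $O(1/\tau)$. Put
\[
R=\eta(\bar R+\varepsilon\Delta\phi),\qquad J=\eta(\bar J-\varepsilon\nabla\phi_\tau),\qquad S=\eta(\bar\Sigma+\varepsilon\phi_{\tau\tau}I)-g\,p(R)I .
\]
Then \eqref{proj} holds. Since $g\le1$, we have $R>0$ and $S-J\otimes J/R>0$ if first $\varepsilon>0$ and then $\eta>0$ are small. Undoing the change of variables gives smooth $(\rho,m,\RS)$ with $\rho>0$ and $\RS>0$.

It remains to check that the energy is nonincreasing, and the derivation of \eqref{enid} did not use this property. We have
\[
gK=\text{const}+\eta\varepsilon d\,\alpha(\alpha-1)\tau^{\alpha-2}-\alpha g\,\PP(R),\qquad \PP(R)+\tau|\PP(R)_\tau|\le C\eta^\gamma .
\]
Hence, for small $\eta$,
\[
\frac12(gK)_\tau+g\,\PP(R)_\tau\ge(\alpha-2)\tau^{\alpha-3}\Big(\frac12\eta\varepsilon d\,\alpha(\alpha-1)-C\eta^\gamma\Big)\ge0 .
\]
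By \eqref{enid} we have a dissipative solution. At $\tau=3\cdot2^{-j-1}$,
\[
R=\eta\bar R|_{\tau=0}-\eta\varepsilon\,\chi(y)\cos(2^jy_1)+o(1)\quad\text{in }L^1,
\]
so $R$ does not converge in $L^1$.

For $d=2,3$ we remove $\RS$ by the convex integration of De Lellis and Sz\'ekelyhidi \cite{DS}, in the following form due to Chen, Vasseur and Yu \cite{CVY}. \emph{Let $\rho>0$, $m$ and $\RS>0$ be smooth near the closure of an open space-time cube $\mathcal Q$. Then there are a bounded vector field $\tilde m$ and a bounded symmetric traceless matrix field $\tilde U$, both vanishing outside $\mathcal Q$, such that $\dv\tilde m=0$ and $\tilde m_t+\dv\tilde U=0$ in distributions, and}
\[
\frac{(m+\tilde m)\otimes(m+\tilde m)}\rho=\frac{m\otimes m}\rho+\RS+\tilde U\qquad\text{a.e. in }\mathcal Q .
\]
Apply this in each cube of a tiling of $\{t>1\}$ by unit cubes, and add the corrections. Then $(\rho,m+\tilde m)$ solves \eqref{euler}. Taking the trace shows that its energy equals $\EE(t)$ for a.e. $t$. Its weakly continuous representative is thus an admissible weak solution with the same density $\rho$.\qed

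\end{document}
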